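\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\cC{{\cal C}}
\def\cG{{\cal G}}
\def\cM{{\cal M}}
\def\cO{{\cal O}}
\def\cR{{\cal R}}
\def\cT{{\cal T}}
\def\fa{{\mathfrak a}}
\def\fc{{\mathfrak c}}
\def\fm{{\mathfrak m}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theo*}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[lemma]{Example}
\newtheorem*{defi}{Definition}

\DeclareMathOperator{\IndGSV}{Ind_{GSV}}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{\bf A Topological Lower Bound for the Index of a Vector Field on an Isolated Complete Intersection Singularity}
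\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(V,0)$ be an isolated complete intersection singularity of even dimension $n$ with Milnor number $\mu$. We prove that every holomorphic vector field on $V$ with an isolated zero has GSV-index at least $c\mu$, where $c>0$ depends only on $n$. In codimension one and two the index exceeds $\mu/2$ in every even dimension. For surfaces of codimension $k$ we determine the best constant, which is $(k+2)/(2k+2)$.
\end{abstract}

\section*{Introduction}

A continuous vector field on $\CC^n$ can have any integer as its index at an isolated zero, whereas the index of a holomorphic one is positive. This positivity is what turns the Poincar\'e--Hopf theorem into an obstruction to the existence of holomorphic vector fields. One would like to know what takes its place at a singular point.

Let $(V,0)\subset(\CC^{n+k},0)$ be an isolated complete intersection singularity of dimension $n$, and let $X$ be a holomorphic vector field tangent to $V$ with an isolated zero on $V$. Its GSV-index $\IndGSV(X;V,0)$ counts the zeros of a continuous deformation of $X$ on the Milnor fibre \cite{GSV,BSS}. Since $X$ need not deform holomorphically, these zeros may have either sign. Bonatti and G\'omez-Mont \cite{BG} proved that on a fixed germ the index is bounded below. The minimum depends on the analytic structure of $V$ \cite{MS}. How small can it be in terms of the topology of the Milnor fibre?

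For hypersurfaces, the algebraic formula of G\'omez-Mont \cite{G} leads to the bound $1+(-1)^n\tau$, where $\tau$ is the Tjurina number. It is attained exactly on the weighted homogeneous germs; see Machado and Seade \cite{MS} and Liu and Zhang \cite{LZ}. If $n$ is odd this answers the question: the index is at least $1-\mu$, the index of a radial field. If $n$ is even, the inequality $\tau\le\mu$ points the wrong way, and the index can lie arbitrarily far below the radial value $1+\mu$ \cite{MS}. Estimates for $\mu/\tau$ \cite{Liu,MZ} then give a bound in terms of $\mu$, but its constant necessarily tends to zero with growing dimension (Example~\ref{exTau}). For surfaces the constant obtained in this way cannot exceed $2/3$, by examples of Wahl (see \cite{A}). In higher codimension the index is computed by the formula of Graf von Bothmer, Ebeling and G\'omez-Mont \cite{BEG}. This formula is an alternating sum, and it does not exhibit even the sign of the index.

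We prove the following result. Here $\mu'$ is the Milnor number of a general hyperplane section of $V$.

\begin{theo*}
Let $n>0$ be even. Then
\[
\IndGSV(X;V,0)\ \ge\ c\,(\mu+\mu'),\qquad\text{where}\quad
c=\begin{cases}
\dfrac{n+4}{2n+4}&\text{if } k=1,\\[3mm]
\dfrac{n+2}{2n+2}&\text{if } k=2,\\[3mm]
\dfrac{k+2}{2k+2}&\text{if } n=2,\\[3mm]
(2n)^{-n}&\text{for arbitrary } k.
\end{cases}
\]
For $n=2$ and every $k$, the infimum of $\IndGSV(X;V,0)/\mu$ over all pairs $(V,X)$ is exactly $(k+2)/(2k+2)$.
\end{theo*}

Thus in a given even dimension the index of any single vector field bounds the number of vanishing cycles linearly, whatever the codimension. In the first three cases $c>1/2$. For surfaces in $\CC^3$ the best constant is $3/4$, and for all complete intersection surfaces together it is $1/2$. We have not determined the best constants for $n\ge4$. In particular we do not know whether a constant independent of $n$ exists for $k\ge3$.

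The proof starts from an expression of the index as an alternating sum of multiplicities $e_0,\dots,e_n$ with $e_n=\mu+\mu'$. Formulae of this kind are due to Hennings \cite{H1,H2}; see also \cite{LiaoZ}. The task is to limit the cancellation in the sum, and we do so in two ways. First, the $e_i$ become logarithmically convex after division by suitable binomial coefficients (Theorem~\ref{tConvex}). For $k=1$ this is Teissier's inequality \cite{T,RS}. In the first three cases it bounds the index below by a sum of squares. Second, the index is at least $e_0/n!$ (Theorem~\ref{tFrobenius}). For this we use the free resolution of the complex of differential forms introduced in \cite{BEG}, the Gobelin. It is defined for any matrix identity $\varphi X=0$, also when $\varphi$ is not a Jacobian matrix, so the class of these complexes is stable under the Frobenius map.

Section~\ref{sPolar} introduces the numbers $e_i$. The two estimates are proved in Sections~\ref{sConvex} and~\ref{sFrobenius}. In Section~\ref{sBounds} we deduce the lower bounds and construct the vector fields which show that they are optimal for surfaces.

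\section{The Polar Multiplicities of a Vector Field}\label{sPolar}

Put $N=n+k$ and let $V$ be defined by $f_1,\dots,f_k$. The Main Theorem is trivial for smooth $V$, and its constants do not increase with $k$. We therefore assume that $V$ is singular and minimally embedded, so that the Jacobian matrix $\varphi$ of $f$ vanishes at $0$. By finite determinacy we may take the $f_j$ to be polynomials.

We write $(A,\fm)$ for the algebraic local ring of $V$ at $0$, and $M\subset A^k$ for the module generated by the columns of $\varphi$. The components of $X$ generate an ideal of finite colength in $\cO_{V,0}$. It is the extension of an $\fm$-primary ideal $\fa\subset A$. We denote length by $\ell$, the ideal of $k\times k$ minors by $I_k$, and the Samuel and Buchsbaum--Rim multiplicities by $e(\fa)$ and $e(M)$. Representatives of $V$ are shrunk whenever necessary.

\subsection{The Index as an Alternating Sum}

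Let $Y\to V$ be the normalized blow-up of $\fa\cdot I_k(\varphi)$. Then $\fa\cO_Y=\cO_Y(-D)$ for a Cartier divisor $D$ whose support is the fibre over $0$. By Cramer's rule the image $\cM$ of $\varphi\colon\cO_Y^N\to\cO_Y^k$ is locally free of rank $k$. The kernel $\cT$ is the Nash tangent bundle. Put
\[
\alpha=c_1(\cO_Y(-D)),\qquad s_i=(-1)^ic_i(\cT).
\]
If $\xi$ is the tautological class on the bundle $\PP(\cM)$ of rank one quotients, then $s_i$ is the direct image of $\xi^{i+k-1}$. It is also the class of the locus where $i+k-1$ general sections from $\CC^N$ fail to generate $\cM$ \cite[Chapter 14]{F}.

\begin{defi}
The {\em polar multiplicities} of $X$ are
\[
e_i=\int\alpha^{n-1-i}s_i\cap[D]\quad(0\le i\le n-1),\qquad e_n=e(M).
\]
\end{defi}

They depend only on $M$ and $\fa$, and $e_0=e(\fa)$. We include a proof of the index formula in the form in which we need it; compare \cite{H1,H2,LiaoZ}.

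\begin{prop}\label{pIndex}
We have $e_n=\mu+\mu'$ and
\[
\IndGSV(X;V,0)=\sum_{i=0}^n(-1)^ie_i.
\]
\end{prop}

\begin{proof}
In general linear coordinates the first $N-1$ columns of $\varphi$ generate a reduction of $M$. By \cite{BR} the colength of their ideal of maximal minors is $e(M)$. By the L\^e--Greuel formula it is $\mu+\mu'$.

The field $X$ defines a section of $\cT$ with zero scheme $D$. Its Euler obstruction $\Eu(X)$ is the degree of the localized top Chern class of this section. Hence \cite[14.1]{F}
\[
\Eu(X)=\int c(\cT)(1-\alpha)^{-1}\cap[D]=\sum_{i=0}^{n-1}(-1)^ie_i .
\]
The difference $\IndGSV-\Eu$ is the same for all continuous vector fields with an isolated zero \cite{BSS}. For a radial field, $\IndGSV$ and $\Eu$ are the Euler characteristics of the Milnor fibre and of the complex link. So the difference is
\[
\bigl(1+(-1)^n\mu\bigr)-\bigl(1+(-1)^{n-1}\mu'\bigr)=(-1)^ne_n .\qedhere
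\]
\end{proof}

\subsection{General Sections}

Fix $1\le d\le n$. Let $g_1,\dots,g_{n-d}$ be general linear combinations of a system of generators of $\fa$, and put $A_d=A/(g_1,\dots,g_{n-d})$. Regard the $g_j$ as sections of the globally generated bundle $\cO_Y(-D)$ and let $Y_d$ be their zero scheme. By Bertini's theorem $Y_d$ is reduced of dimension $d$, is smooth outside $D$, and meets $D$ properly. Thus $A_d$ is a reduced complete intersection of dimension $d$, and $Y_d$ is its strict transform. Let $M_d$ be the image of $M$ in $A_d^k$.

\begin{lemma}\label{lSection}
We have $e(M_d)=e_d$. In particular all the $e_i$ are positive.
\end{lemma}

\begin{proof}
We may assume $d<n$. Let $B$ be a general constant $N\times(d+k-1)$ matrix and let $\Gamma\subset Y$ be the scheme where the columns of $\varphi B$ do not generate $\cM$. By Kleiman's transversality theorem, $\Gamma$ represents $s_d\cap[Y]$, has no component in $D$, and misses $Y_d\cap D$, which has dimension $d-1$.

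The last property has two consequences, by the valuative criterion for integral dependence. The columns of $\varphi B$ generate a reduction of $M_d$, and $g_1,\dots,g_{n-d}$ generate a reduction of $\fa A'$, where $A'=A/I_k(\varphi B)$. The determinantal ring $A'$ has the expected dimension $n-d>0$ and is therefore Cohen--Macaulay. Using \cite{BR} for the first equality we get
\[
e(M_d)=\ell\bigl(A'/(g_1,\dots,g_{n-d})\bigr)=e(\fa A')=\int\alpha^{n-d-1}\cap(D\cdot[\Gamma])=e_d .
\]
Positivity follows from $M_d\subset\fm A_d^k$ and $\fa\subset\fm$.
\end{proof}

Identify $A_d^k$ with the linear forms in $A_d[y_1,\dots,y_k]$. Let $S_j$ be the module of forms of degree $j$ and $M_d^j\subset S_j$ the $j$-th power of $M_d$. Put
\[
\lambda(l,j)=\ell\bigl(S_j/\fa^lM_d^j\bigr).
\]
The next lemma identifies $e_0,\dots,e_d$ with mixed Buchsbaum--Rim multiplicities; compare \cite{KT}.

\begin{lemma}\label{lHilbert}
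For positive integers $l,j$,
\[
\lim_{s\to\infty}\frac{\lambda(sl,sj)}{s^{d+k-1}}=\sum_{i=0}^d e_i\,\frac{l^{d-i}}{(d-i)!}\,\frac{j^{i+k-1}}{(i+k-1)!}.
\]
\end{lemma}

\begin{proof}
We have
\[
\lambda(l,j)=\ell(S_j/M_d^j)+\sum_{t=0}^{l-1}\ell\bigl(\fa^tM_d^j/\fa^{t+1}M_d^j\bigr).
\]
By Lemma~\ref{lSection} the first summand gives the term $i=d$. The projective spectrum of the bigraded algebra $\bigoplus_{t,j}\fa^tM_d^j$ is dominated birationally by $\PP(\cM|_{Y_d})$. So for $t$ and $j$ large, the $t$-th term of the sum is a polynomial in $(t,j)$ whose part of highest degree is
\[
\frac1{(d+k-2)!}\int(t\alpha+j\xi)^{d+k-2}\cap[\PP(\cM|_{Y_d\cap D})]
=\sum_{i=0}^{d-1}e_i\,\frac{t^{d-1-i}}{(d-1-i)!}\,\frac{j^{i+k-1}}{(i+k-1)!}.
\]
Each of the finitely many small values of $t$ contributes $O(j^{d+k-2})$. Summation over $t$ gives the claim.
\end{proof}

\section{Logarithmic Convexity}\label{sConvex}

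We normalize the polar multiplicities by
\[
E_i=e_i/b_i,\qquad b_i=\binom{k+i-1}{i}.
\]
The normalization cannot be omitted below. For the Euler field on the cone over a smooth intersection of $k$ quadrics one has $e_i=2^kb_i$, and for $k\ge2$ this sequence is strictly logarithmically concave.

We shall decompose $\lambda$ into colengths of ideals, in the spirit of the theory of Newton--Okounkov bodies \cite{KK,C}. Two known facts are used. Both hold in every analytically unramified local ring $R$ of dimension $d>0$, and so in $A_d$.

\begin{enumerate}
\item[(a)] For ideals $I,J$ of finite colength, $e(IJ)^{1/d}\le e(I)^{1/d}+e(J)^{1/d}$ \cite{T,RS}.
\item[(b)] If $(I_s)$ are ideals of finite colength with $I_sI_t\subset I_{s+t}$, then $\lim\ell(R/I_s)/s^d$ exists and equals $\lim e(I_s)/(d!\,s^d)$ \cite{C}.
\end{enumerate}

For $u=(l,\beta)\in\NN\times\NN^k$ consider the elements of $\fa^lM_d^{|\beta|}$ which involve no monomial lexicographically greater than $y^\beta$. Their coefficients of $y^\beta$ form an ideal $J_u\subset A_d$. Write $|u|=l+|\beta|$ and $L(u)=\ell(A_d/J_u)$. Multiplying elements, and filtering $S_j$ by the monomial order, we see that
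\begin{equation}\label{eIdeals}
J_uJ_{u'}\subset J_{u+u'},\qquad \fm^{C|u|}\subset J_u,\qquad \lambda(l,j)=\sum_{|\beta|=j}L(l,\beta)
\end{equation}
for a suitable integer $C$.

\begin{lemma}\label{lVolume}
There is a convex function $w\ge0$ on ${\mathbb R}_{>0}^{k+1}$ with the following property. If $u_s\in\NN^{k+1}$ and $u_s/s\to u\in{\mathbb R}_{>0}^{k+1}$, then $L(u_s)/s^d\to w(u)^d$.
\end{lemma}

\begin{proof}
For $u\in\NN^{k+1}$ define $w(u)^d=\lim L(su)/s^d$. By (a), (b) and (\ref{eIdeals}), $w$ is subadditive, homogeneous of degree one and bounded by a multiple of $|u|$. It therefore extends to rational points, and then to a continuous convex function on the open orthant.

Let $x\in\fm$ be a nonzerodivisor of $A_d$. If an ideal $I$ contains $\fm^r$, then
\[
\ell(I/\fm I)\le\ell\bigl((\fm I:x)/\fm I\bigr)=\ell\bigl(A_d/(\fm I,x)\bigr)\le\ell\bigl(A_d/(\fm^{r+1},x)\bigr)=O\bigl((r+1)^{d-1}\bigr).
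\]
Apply this to $I=\fm^aJ_u$ for $0\le a<C|u'|$. Since $J_{u+u'}\supset\fm^{C|u'|}J_u$, we obtain a constant $C'$ such that
\begin{equation}\label{eLipschitz}
L(u+u')\le L(u)+C'|u'|\,(|u|+|u'|)^{d-1}\qquad(u,u'\in\NN^{k+1}).
\end{equation}

Now let $u_s/s\to u$. Choose positive rational vectors with $u^-<u<u^+$ in each coordinate, let $q$ be a common denominator, and put $s'=q\lfloor s/q\rfloor$. For large $s$ we have $s'u^-\le u_s\le s'u^+$. Two applications of (\ref{eLipschitz}) show that all limit points of $L(u_s)/s^d$ lie between
\[
w(u^+)^d-O(|u^+-u^-|)\quad\text{and}\quad w(u^-)^d+O(|u^+-u^-|).
\]
Let $u^-$ and $u^+$ tend to $u$.
\end{proof}

\begin{theorem}\label{tConvex}
For $2\le d\le n$ we have $E_{d-1}^2\le E_{d-2}E_d$.
\end{theorem}

\begin{proof}
Put
\[
P(t)=\sum_{i=0}^d\binom di E_i\,t^{d-i}.
\]
The limit in Lemma~\ref{lHilbert} equals $j^{d+k-1}P(l/j)/\bigl(d!\,(k-1)!\bigr)$. We compute it again from the last formula in (\ref{eIdeals}), read as a Riemann sum. Let $\Delta$ be the simplex $\{\beta\ge0,\ |\beta|=1\}$ with the measure $d\beta_1\cdots d\beta_{k-1}$; for $k=1$ it is a point of mass one. Since $L(u)=O(|u|^d)$, Lemma~\ref{lVolume} and dominated convergence give
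\[
P(t)=d!\,(k-1)!\int_\Delta w(t,\beta)^d\,d\beta
\]
for rational $t>0$, and by continuity for all $t>0$. Each function $t\mapsto w(t,\beta)$ is nonnegative and convex. By the triangle inequality in $L^d(\Delta)$, the function $P^{1/d}$ is convex as well. Its second derivative at $0$ is therefore nonnegative, that is,
\[
d\,P(0)P''(0)\ge(d-1)P'(0)^2 .
\]
Substitute $P(0)=E_d$, $P'(0)=dE_{d-1}$ and $P''(0)=d(d-1)E_{d-2}$.
\end{proof}

\section{The Gobelin and the Frobenius Map}\label{sFrobenius}

\subsection{A Partial Euler Characteristic}

In this subsection $\KK$ is an algebraically closed field of any characteristic, and $(A,\fm)$ is the local ring at a closed point of an $n$-dimensional complete intersection over $\KK$. Put $F=A^{n+k}$ and $G=A^k$. We are given a matrix $\varphi\colon F\to G$ and a vector $X\in F$, both with entries in $\fm$, such that
\[
\varphi X=0,\qquad\ell(\coker\varphi)<\infty,\qquad\ell(A/\fa)<\infty,
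\]
where $\fa$ is generated by the entries of $X$. We do not assume that $\varphi$ is a Jacobian matrix.

Put $\Omega^p=\Lambda^p\coker(\varphi^t\colon G^*\to F^*)$. Contraction with $X$ gives a complex
\[
\Omega\colon\quad0\longleftarrow A\longleftarrow\Omega^1\longleftarrow\cdots\longleftarrow\Omega^n\longleftarrow0 .
\]
Outside $\fm$ this is the Koszul complex of a nowhere vanishing section of a bundle of rank $n$. So its homology has finite length. We denote its Euler characteristic by $\chi(\varphi,X)$.

For $0\le p\le n$ consider the complex
\[
\cR^p\colon\quad0\longleftarrow\Lambda^pF^*\longleftarrow G^*\otimes\Lambda^{p-1}F^*\longleftarrow\cdots\longleftarrow D_pG^*\longleftarrow0
\]
defined by $\varphi$, where $D_p$ denotes the divided power. It has $H_0=\Omega^p$, and its higher homology is supported at $\fm$. Its length $p$ does not exceed the depth of $A$. By the acyclicity lemma it is a free resolution of $\Omega^p$. Since $\varphi X=0$, contraction with $X$ makes $\cR^0,\dots,\cR^n$ the columns of a double complex. This is the version over $A$ of the cut Gobelin of \cite{BEG}. Its total complex $\cG(\varphi,X)$ is a finite free complex quasi-isomorphic to $\Omega$.

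The next lemma is essentially known; see Greuel \cite{Gr} and Bruns and Vetter \cite{BV}.

\begin{lemma}\label{lLocal}
Let $0\le p\le n$ and $q<n$. Then $H^q_\fm(\Omega^p)=0$ unless $q=n-p$ or $q=n-p+1$. For $p\ge2$ the modules $H_\fm^{n-p}(\Omega^p)$ and $H_\fm^{n-p+1}(\Omega^p)$ have the same finite length.
\end{lemma}

\begin{proof}
The dual of $\cR^p$ is the part in degrees $0,\dots,p$ of the Buchsbaum--Eisenbud complex $\cC^p(\varphi)$ \cite[A2.6]{E}. Hence
\[
\Ext_A^{p-i}(\Omega^p,A)=H_i(\cC^p(\varphi))\qquad(0\le i\le p-1).
\]

Let $t$ be a new variable and $B$ a general constant $k\times(n+k)$ matrix. The triples $(z,t,B)$ with $t\ne0$ and $\rank(\varphi(z)+tB)<k$ form a set of codimension $n+1$. So for general $B$ there are only finitely many such pairs $(z,t)$. It follows that $I_k(\varphi+tB)$ is primary to the maximal ideal of $A[t]_{(\fm,t)}$ and has the greatest possible depth $n+1$. By \cite[Theorem A2.10]{E}, the complex $\cC^p(\varphi+tB)$ resolves a module $Q$ of finite length.

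Setting $t=0$ we find that $H_0(\cC^p(\varphi))$ and $H_1(\cC^p(\varphi))$ are the cokernel and the kernel of $t$ on $Q$, and that the other homology vanishes. Kernel and cokernel have the same length. Finally, $A$ is Gorenstein, so $H^q_\fm(\Omega^p)$ is the Matlis dual of $\Ext_A^{n-q}(\Omega^p,A)$.
\end{proof}

\begin{prop}\label{pPartial}
If $n>0$ is even, then $\chi(\varphi,X)\ge\ell(A/\fa)$.
\end{prop}

\begin{proof}
The homology of $\Omega$ is supported at $\fm$. So there is a spectral sequence converging to $H_*(\Omega)$ whose first page has $H^q_\fm(\Omega^p)$ in degree $p-q$. Its differentials lower the degree by one.

A term of positive degree has $q<n$. By Lemma~\ref{lLocal} its degree is $2p-n$ or $2p-n-1$. For $p\le n/2$ neither number is positive. For $p\ge n/2+1$ both are positive, and the two terms have the same length. Thus on the first page the alternating sum of the lengths in positive degrees is zero.

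A differential between two positive degrees does not change this sum. A differential from degree $1$ to degree $0$ can only increase it. Therefore
\[
\sum_{i\ge1}(-1)^i\ell(H_i(\Omega))\ge0 .
\]
It remains to note that $H_0(\Omega)=A/\fa$.
\end{proof}

\subsection{From Length to Multiplicity}

The length $\ell(A/\fa)$ can be much smaller than $e(\fa)$ when the codimension is large, as the case $\fa=\fm$ shows. We remove this loss by iterating the Frobenius map, a technique which goes back to Peskine and Szpiro, Dutta and Roberts (see \cite{R}). We return to the notation of Section~\ref{sPolar}.

\begin{theorem}\label{tFrobenius}
If $n>0$ is even, then $\IndGSV(X;V,0)\ge e_0/n!$.
\end{theorem}

\begin{proof}
The analytic local ring is flat over $A$. Hence $X$ can be approximated to any order by a vector over $A$ in the kernel of $\varphi$. By Nakayama's lemma a close approximation has the same ideal $\fa$, and so by Proposition~\ref{pIndex} the same index. We may thus assume that $X$ is algebraic. The complex $\Omega$ is now the complex of K\"ahler forms on $V$. By \cite{BEG} its Euler characteristic is the GSV-index. So we have to prove that
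\begin{equation}\label{eChi}
\chi(\varphi,X)\ge e(\fa)/n! .
\end{equation}

Choose a reduction $(g_1,\dots,g_n)$ of $\fa$, so that $e(\fa)=\ell(A/(g))$ and $\fa^{r+1}=(g)\fa^r$ for some $r$. Choose an affine neighbourhood of $0$ in $V$ on which these data are defined and on which $(g)$ and $I_k(\varphi)$ vanish only at $0$. All of this, including the identities $\varphi X=0$ and $\fa^{r+1}=(g)\fa^r$, is defined over a finitely generated $\ZZ$-subalgebra of $\CC$. By generic freeness, the geometric fibre over a general closed point is again an $n$-dimensional complete intersection, with the same $e(\fa)$ and the same lengths of the homology of $\cG(\varphi,X)$. It therefore suffices to prove (\ref{eChi}) over an algebraically closed field of positive characteristic.

Let $q$ be a power of the characteristic. Raising all entries to the $q$-th power gives $\varphi^{[q]}$ and $X^{[q]}$ with $\varphi^{[q]}X^{[q]}=0$. The complex $\cG(\varphi^{[q]},X^{[q]})$ is the pull-back of $\cG(\varphi,X)$ under the $q$-th power map. Over a complete intersection of dimension $n$, the Euler characteristic of a finite free complex with homology of finite length equals its $n$-th local Chern character, and this pull-back multiplies it by $q^n$ (\cite[Example 18.3.12]{F}, \cite[Chapter 12]{R}). Proposition~\ref{pPartial} now gives
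\[
q^n\chi(\varphi,X)=\chi(\varphi^{[q]},X^{[q]})\ge\ell\bigl(A/(X_1^q,\dots,X_N^q)\bigr)\ge\ell(A/\fa^q).
\]
Divide by $q^n$ and let $q\to\infty$.
\end{proof}

\section{Lower Bounds}\label{sBounds}

We now prove the Main Theorem. Let $n=2h$ and abbreviate
\[
I=\IndGSV(X;V,0)=\sum_{i=0}^n(-1)^ib_iE_i .
\]
Recall that $b_nE_n=e_n=\mu+\mu'$. Put $a_j=\sqrt{E_{2j}}$. By Theorem~\ref{tConvex} we have $E_{2j+1}\le a_ja_{j+1}$, and so
\begin{equation}\label{eQuadratic}
I\ge\sum_{j=0}^hb_{2j}\,a_j^2-\sum_{j=0}^{h-1}b_{2j+1}\,a_ja_{j+1}.
\end{equation}

\subsection{Codimension 1}

For $k=1$ all $b_i$ equal $1$, and (\ref{eQuadratic}) reads
\[
2I\ge a_h^2+a_0^2+\sum_{j=0}^{h-1}(a_{j+1}-a_j)^2 .
\]
The $h+1$ numbers $a_0,\,a_1-a_0,\dots,a_h-a_{h-1}$ have sum $a_h$. So the sum of their squares is at least $a_h^2/(h+1)$, and
\[
I\ge\frac{h+2}{2h+2}\,a_h^2=\frac{n+4}{2n+4}\,(\mu+\mu').
\]

\subsection{Codimension 2}

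For $k=2$ we have $b_i=i+1$, and (\ref{eQuadratic}) reads
\[
I\ge(h+1)a_h^2+\sum_{j=0}^{h-1}(j+1)(a_{j+1}-a_j)^2 .
\]
Since $(n+1)a_h^2=e_n$, this gives
\[
I\ge\frac{n+2}{2n+2}\,(\mu+\mu').
\]

\subsection{Complete Intersection Surfaces}

For $n=2$ we have $b_1=k$ and $b_2=k(k+1)/2$. Completing the square in (\ref{eQuadratic}) gives
\[
I\ge\Bigl(a_0-\frac k2a_1\Bigr)^2+\frac{k(k+2)}4\,a_1^2\ \ge\ \frac{k+2}{2k+2}\,(\mu+\mu').
\]

\subsection{Arbitrary Codimension}

By Theorem~\ref{tFrobenius} we have $0<e_0\le n!\,I$. Define $\theta>0$ by $I=\theta^ne_n$. Theorem~\ref{tConvex} gives $E_i\le E_0^{1-i/n}E_n^{i/n}$. The factors of the product $i!\,b_i=k(k+1)\cdots(k+i-1)$ increase, so $i!\,b_i\le(n!\,b_n)^{i/n}$. Together these inequalities yield
\[
e_i\le\frac{(n!)^{i/n}}{i!}\,e_0^{1-i/n}e_n^{i/n}\le\frac{n!}{i!}\,\theta^{n-i}e_n\le(n\theta)^{n-i}e_n .
\]
The codimension no longer appears. Suppose that $n\theta<1/2$. Then
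\[
I\ge e_n-e_{n-1}-e_{n-3}-\dots-e_1\ge\Bigl(1-\frac12-\frac18-\frac1{32}-\cdots\Bigr)e_n=\frac{e_n}3 .
\]
This contradicts $\theta^n<(2n)^{-n}<1/3$. Hence
\[
I\ge(2n)^{-n}(\mu+\mu').
\]
All four inequalities of the Main Theorem are now proved. The optimality for surfaces is shown in Example~\ref{exSharp}.

\begin{corol}
Let $W$ be a compact complex variety of even dimension whose singular points $p$ are isolated complete intersections, and let $c_p$ be the constant of the Main Theorem at $p$. If $W$ carries a holomorphic vector field with isolated zeros, then
\[
\chi(W)+\sum_p(1-c_p)\,\mu_p\ \ge\ \sum_pc_p\,\mu_p' .
\]
\end{corol}

\begin{proof}
The sum of the GSV-indices is $\chi(W)+\sum\mu_p$ \cite{BSS}, and the zeros at smooth points have positive index.
\end{proof}

\subsection{Examples}

The first example shows that the bound for hypersurfaces cannot be obtained from the bound $1+\tau$.

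\begin{exam}\label{exTau}
Let $f=z_1^3+\dots+z_N^3+\sigma^4$ with $\sigma=z_1+\dots+z_N$ and $N$ odd. Then $\mu=2^N$. By the Euler identity the Tjurina ideal contains $\sigma^4$, so its initial ideal contains $z_1^2,\dots,z_N^2,\sigma^4$. The hard Lefschetz theorem for $(\PP^1)^N$ shows that multiplication by $\sigma^4$ on $\CC[z]/(z_1^2,\dots,z_N^2)$ has maximal rank in each degree. Hence
\[
\tau\le4\binom N{\lfloor N/2\rfloor},
\]
and $\tau/\mu\to0$ as $N\to\infty$. Nevertheless every holomorphic vector field with an isolated zero on $\{f=0\}$ has index greater than $\mu/2$.
\end{exam}

The second example is obtained by lifting an Euler field to a branched cover and clearing denominators.

\begin{exam}\label{exSharp}
Fix $k\ge1$ and $m\ge2$, and put $d=2m$. In $\CC^{k+2}$ with coordinates $x,y,z_1,\dots,z_k$ let $V$ be defined by
\[
f_j=(z_j^m+x^{m+1})^2+y^{d}+j\,x^{d}\qquad(j=1,\dots,k).
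\]
Let $R$ be the Euler field of $\CC^{k+2}$, put $\Pi=(z_1\cdots z_k)^{m-1}$, and define
\[
X=m\,\Pi\,R-x^{m+1}\sum_{j=1}^k\frac{\Pi}{z_j^{m-1}}\,\frac{\partial}{\partial z_j}.
\]
Then $X(z_j^m+x^{m+1})=m^2\Pi\,(z_j^m+x^{m+1})$. Consequently $X(f_j)=2m^2\Pi f_j$, and $X$ is tangent to $V$.

The initial forms $z_j^d+y^d+jx^d$ have a coefficient matrix all of whose maximal minors are nonzero. So they define a smooth curve $C\subset\PP^{k+1}$ of degree $d^k$, and at each point of $C$ at most one coordinate vanishes. Hence $V$ is an isolated complete intersection singularity. Blowing up the origin gives a resolution $\widetilde V$ with exceptional curve $C$ and $C^2=-d^k$. On $\widetilde V$ the columns of $\varphi$ generate $\cO(-(d-1)C)^k$. Thus $M$ has the same integral closure as $\fm^{d-1}A^k$, and
\[
e_2=\binom{k+1}2(d-1)^2d^k .
\]

The order of $X$ is $\nu=k(m-1)+1$. We write $\fa\cO_{\widetilde V}=\fc\cdot\cO(-\nu C)$. The ideal $\fc$ is trivial at the points of $C$ where $\Pi\ne0$. Each hyperplane $z_j=0$ meets $C$ transversally in $d^k$ points. At such a point $x$ and $u=z_j/x$ are local coordinates on $\widetilde V$. All components of $X$ other than $X(z_j)$ are divisible there by $x^\nu u^{m-1}$, and
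\[
X(x)=x^\nu u^{m-1}\cdot\text{unit},\qquad X(z_j)=x^\nu(mu^m-x)\cdot\text{unit}.
\]
So $\fc=(x,u^{m-1})$ at these $kd^k$ points. This shows that the zero of $X$ on $V$ is isolated, and that
\[
e_0=\nu^2d^k+k(m-1)d^k .
\]

The strict transform of a general polar curve avoids these points and has intersection number $k(d-1)d^k$ with $C$. By the proof of Lemma~\ref{lSection}, $e_1$ is the multiplicity of $\fa$ on the polar curve, so
\[
e_1=\nu\,k(d-1)d^k .
\]
The L\^e--Greuel formula for a general hyperplane section gives $\mu'\le k(d-1)d^k$. Hence $\mu/e_2\to1$ as $m\to\infty$. Dividing $e_0$, $e_1$ and $e_2$ by $m^2d^k$ we find
\[
\lim_{m\to\infty}\frac{\IndGSV(X;V,0)}{\mu}=\frac{k^2-2k^2+2k(k+1)}{2k(k+1)}=\frac{k+2}{2k+2}.
\]
This completes the proof of the Main Theorem.

For instance, $k=1$ and $m=4$ give the surface $(z^4+x^5)^2+y^8+x^8=0$. Here $\mu=343$, the index of $X$ is $152-224+392=320$, and the lower bound is $\frac34\cdot392=294$.
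\end{exam}

The double suspension of a hypersurface has the same Milnor number and the same minimal index \cite{MS}. So in every even dimension $n$, the infimum of $\IndGSV/\mu$ on hypersurfaces lies between $(n+4)/(2n+4)$ and $3/4$.

\end{document}
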